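# Generators and relations for Kac–Moody groups over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every 2-spherical generalized Cartan matrix, we prove that the stabilizer of the integral lattice in an integrable highest weight module is generated by integral root elements. For every connected simply laced diagram of rank at least three without triangles, we prove that Tits' Kac–Moody group over ℤ embeds in the group over ℚ. In particular, the presented, elementary and lattice-stabilizer definitions of $E_{10}(\mathbb Z)$ agree.

## 1. Introduction

Let $A=(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix with $|I|\ge2$. It is *2-spherical* if $a_{ij}a_{ji}\le3$ for all $i\ne j$. Let $G(K)$ be the simply connected minimal Kac–Moody group over a field $K$. For a domain $R$ with fraction field $K$, there are several candidates for its group of $R$-points.

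* Tits' group $\mathfrak G(R)$, defined by a Steinberg presentation [T]. One has $\mathfrak G(K)=G(K)$.
* For 2-spherical $A$, the Curtis–Tits amalgam $\mathrm{CT}(R)=\operatorname{colim}_{|J|\le2}G_J(R)$ of the simply connected Chevalley groups of the subdiagrams $J\subseteq I$.
* The subgroup $G_R\le G(K)$ generated by the groups $G_i(R)=\mathrm{SL}_2(R)$. It contains $E(R)=\langle x_{\pm i}(R):i\in I\rangle$, with equality if $R$ is Euclidean or local.
* The stabilizer $\Gamma_V(R)=\{g\in G(K):gV_R=V_R\}$. Here $V\neq0$ is a finite direct sum of nontrivial irreducible integrable highest weight modules, $V_{\mathbb Z}$ is its standard lattice, and $V_R=V_{\mathbb Z}\otimes R$.

### Two problems and what was known

**Integrality.** Ali, Carbone, Liu and Murray [ACLM] ask whether $\Gamma_V(\mathbb Z)$ and $E(\mathbb Z)$ have the same image in $\mathrm{GL}(V)$. They conjecture this for symmetrizable $A$, and prove it for the finite-dimensional inversion subgroups and certain nilpotent subgroups. Finite type is classical [St]. In untwisted affine type the question concerns elementary generation over $\mathbb Z[t,t^{-1}]$, where Suslin's theorem [Su] and its descendants apply. A version for completed groups is in [CLM]. To my knowledge, the question for minimal groups was open in every indefinite type.

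**Injectivity.** The question whether $\mathfrak G(R)\to G(K)$ is injective goes back to Tits; see [MM, §1] and [M2, Question 6.1]. Allcock and Carbone [A, AC] found finite presentations of $\mathfrak G(\mathbb Z)$, in particular for $E_{10}$. Injectivity asks whether these present the actual subgroup of $G(\mathbb Q)$. The best result in indefinite type is the following extension of the Abramenko–Mühlherr theorem for fields [AM].

> **Theorem** (Marquis–Mühlherr [MM, Theorem A]). Let $A$ be 2-spherical, not necessarily indecomposable, and let $O$ be a valuation ring. Exclude the residue field $\mathbb F_2$ if $A$ has a multiple bond, and $\mathbb F_3$ if it has a triple bond. Then $\mathrm{CT}(O)\to\mathfrak G(O)\to G_O$ are isomorphisms.

Corveleyn [C] has since presented the Borel subgroups in simply laced 3-spherical type, over valuation rings with residue field other than $\mathbb F_2$. Both results concern local rings only.

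### New results

Let $T$ be the standard torus, and put $T_V=\{t\in T(K):\mu(t)\in R^\times\text{ for all weights }\mu\text{ of }V\}$.

**Theorem A.** *Let $A$ be 2-spherical and $R$ a Bézout domain. Then $\Gamma_V(R)=G_R\,T_V$. In particular:*

1. *if $V$ is the sum of the fundamental modules, then $\Gamma_V(R)=G_R$;*
2. *for every $V$, the image of $\Gamma_V(\mathbb Z)$ in $\mathrm{GL}(V)$ is generated by the elements $x_{\pm i}(1)$.*

Neither symmetrizability nor any condition on residue fields is assumed.

**Theorem B.** *Let $A$ be simply laced, with $|I|\ge3$ and no triangle in its diagram. For every Bézout domain $R$, the map $\mathrm{CT}(R)\to G_R$ is an isomorphism.*

**Corollary C.** *For $A$ as in Theorem B, the map $\mathfrak G(\mathbb Z)\to G(\mathbb Q)$ is injective. Its image is the stabilizer of the lattice in the sum of the fundamental modules, and this stabilizer is finitely presented.*

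This covers all simply laced trees of rank at least three, including $E_{10}$ and $E_{11}$. I do not treat integrality outside the 2-spherical range, whose first case is the open problem whether $\mathrm{SL}_2(\mathbb Z[t,t^{-1}])$ is elementary. Nor do I treat injectivity for diagrams with triangles or multiple bonds. Theorem B uses the Marquis–Mühlherr theorem; Theorem A does not.

### Method

The starting point is the principle behind the Iwasawa decompositions of De Medts, Gramlich and Horn [DGH]. Transitivity of a subgroup on the building can be checked in rank one, and simple connectedness then gives a presentation. They apply this to fixed groups of involutions, where the chamber stabilizer lies in the torus. We apply it to $G_R$, where the chamber stabilizer contains a large unipotent group.

We contract that unipotent group using the grading by height (the Swan–Weibel homotopy trick). We show that the contraction is elementary at each prime, and patch in the manner of Quillen [Q] and Suslin [Su]. For relations, the patching goes back to Tulenbaev [Tu]. Our soft ideals are a variant of the pro-group technique of Voronetsky and of Lavrenov–Sinchuk–Voronetsky [V, LSV].

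## 2. The Iwasawa decomposition

See [M1] for background. We write $[x,y]=xyx^{-1}y^{-1}$. Let $Q$ be the root lattice, $\Phi$ the set of real roots, and $x_\alpha$ the root homomorphisms, with $x_{\pm i}=x_{\pm\alpha_i}$. Let $B^\pm$ and $P_J^\pm$ be the standard Borel and parabolic subgroups, with $B^+=TU$.

For $J\subseteq I$ we have $U(K)=U^J(K)\rtimes U_J(K)$, where $U^J$ is the unipotent radical of $P_J^+$. Suppose $J$ has finite type and $\mathfrak b$ is an ideal of a subring of $K$. Then $U_J(\mathfrak b)$ denotes the group of products $\prod_{\alpha\in\Phi_J^+}x_\alpha(b_\alpha)$ with $b_\alpha\in\mathfrak b$. It is presented by additivity and Chevalley's commutator relations. We put $U_J^{J'}(\mathfrak b)=U_J(\mathfrak b)\cap U^{J'}(K)$ and omit braces, as in $U_{ij}^i$.

The group $G_R$ is functorial for all homomorphisms between domains [M1, §8.8]. Each $\chi\in\operatorname{Hom}(Q,K^\times)$ defines a *scaling* automorphism $x_\alpha(a)\mapsto x_\alpha(\chi(\alpha)a)$ of $G(K)$.

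**Lemma 2.1.** *If $R$ is Bézout, then $P_J^\pm(K)=\langle G_j(R):j\in J\rangle B^\pm(K)$ for all $J\subseteq I$.*

*Proof.* Every line in $K^2$ contains a unimodular vector. So $G_j(R)$ is transitive on the $j$-panel of the base chamber. Induct on the length of a gallery. ∎

This is the argument of [DGH, §3]. The statement for rings is in [St] in finite type and in [MM, §3] in general. For $J$ of finite type it implies that the $G_j(R)$ generate $G_J(R)$, since $G_J(R)\cap B^+(K)=T_J(R)U_J(R)$.

Put $\mathcal U(R)=U(K)\cap\Gamma_V(R)$. If an operator maps $V_R$ into itself, so does each of its homogeneous components for the $Q$-grading. The degree zero components of $(tu)^{\pm1}\in B^+(K)$ are $t^{\pm1}$. With Lemma 2.1, this gives

$$\Gamma_V(R)\cap B^+(K)=\mathcal U(R)\,T_V,\qquad \Gamma_V(R)=G_R\,\mathcal U(R)\,T_V.\tag{2.1}$$

**Lemma 2.2.** *Let $O$ be a valuation ring of $K$. Suppose $H\le\mathcal U(O)$ contains every $x_i(O)$, and $x_{-i}(1)$ normalizes $H\cap U^i(K)$ for every $i$. Then $H=\mathcal U(O)$.*

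*Proof.* Let $u\in\mathcal U(O)$ lie in $B^-wB^-$. We induct on $\ell(w)$. If $w=1$, then $u=1$. Otherwise choose $i$ such that $w'=s_iw$ is shorter, and write $u=x_i(c)u'$ with $u'\in U^i(K)$.

First, $c\in O$. The component of $u$ of degree $n\alpha_i$ is $c^ne_i^{(n)}$. Since $A$ is indecomposable, $V$ has an extremal weight $\mu$ with $n=-\langle\mu,\alpha_i^\vee\rangle>0$. The divided power $e_i^{(n)}$ maps a primitive extremal vector of this weight to a primitive vector. Hence $c^n\in O$, and so $c\in O$.

By Lemma 2.1, $u'\in kB^-w'B^-$ for some $k\in G_i(O)$. One entry in the second column of $k$ is a unit. So for some $h\in\{1,x_{-i}(1)\}$ the lower right entry of $hk$ is a unit, that is, $hk\in x_i(a)B^-$ with $a\in O$. Then
$$x_i(-a)\,hu'h^{-1}\in\mathcal U(O)\cap B^-w'B^-.$$
By induction this element lies in $H$. Hence so do $hu'h^{-1}$, $u'$ and $u$. ∎

## 3. Soft ideals

Call an ideal $\mathfrak b$ of a domain *soft* if for every finite $X\subseteq\mathfrak b$ and every $n$ there is $0\ne\varepsilon\in\mathfrak b$ with $X\subseteq\varepsilon^n\mathfrak b$. The unit ideal is soft.

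Call a function $f$ on $\mathfrak b\times\mathfrak b$ *balanced* if $f(ac,b)=f(a,cb)$ for all $a,b,c\in\mathfrak b$. On a soft ideal, a balanced function depends only on the product of its arguments. Indeed, given $ab=a'b'$, choose $\varepsilon$ with $a,a'\in\varepsilon\mathfrak b$. Both values then equal $f(\varepsilon,ab/\varepsilon)$.

Let $C$ be a domain and $0\ne c\in C$. Let ${}^*C$ be its ultrapower for a nonprincipal ultrafilter on $\mathbb N$. Put
$$\mathfrak d=\bigcup_{\omega\in{}^*\mathbb N\setminus\mathbb N}c^\omega\,{}^*C,\qquad S={}^*C[1/c],\qquad F=\operatorname{Frac}S.\tag{3.1}$$
Then $\mathfrak d$ is a soft ideal of both ${}^*C$ and $S$.

An equality of words in $G(F)$ follows from finitely many defining relations. It therefore holds in almost every coordinate. The same is true in the Steinberg groups over ${}^*C$ defined below. We call this *transfer*.

**The local setting.** Given a valuation ring $O$, take $C=O[s^q:q\in\mathbb Q_{\ge0}]$ and $c=s$. There is a second soft ideal of ${}^*C$,
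$$\mathfrak a=\bigcup_{q\in\mathbb Q_{>0}}s^q\,{}^*C\ \supseteq\ \mathfrak d .$$
For $q>0$, the element $1-s^q$ is invertible modulo $\mathfrak d$, because it divides $1-s^{q\omega}$ in ${}^*C$.

For $\lambda\in\operatorname{Hom}(Q,\mathbb Q)$, let $\delta_\lambda$ be the scaling $x_\alpha(a)\mapsto x_\alpha(s^{\lambda(\alpha)}a)$. We write $\lambda\ge0$ or $\lambda>0$ if the inequality holds on all simple roots.

Finally, if $u$ is a product of positive root elements $x_\alpha(a)$, let $u[f]$ be the corresponding product of the $x_\alpha(f^{\operatorname{ht}\alpha}a)$. Thus $u[1]=u$ and $u[0]=1$.

## 4. Proof of Theorem A

In this section $A$ is 2-spherical. Write $E(\mathfrak d)=\langle x_{\pm j}(\mathfrak d):j\in I\rangle\le G(F)$.

**Lemma 4.1.** *In the setting (3.1), $E(\mathfrak d)$ contains $x_\gamma(\mathfrak d)$ for all $\gamma\in\Phi_J$ with $|J|=2$. It is normal in $E(S)$.*

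*Proof.* Let $\{\alpha,\beta\}$ be any base of $\Phi_J$, with $\beta$ long. Let $H=\langle x_{\pm\alpha}(\mathfrak d),x_{\pm\beta}(\mathfrak d)\rangle$. We show that $H$ contains every $x_\gamma(\mathfrak d)$. By symmetry it suffices to treat positive $\gamma$. Types $A_1\times A_1$ and $A_2$ are immediate. All parameters below lie in $\mathfrak d$.

In type $G_2$ we have
$$[x_\beta(d),[x_\alpha(a),x_\beta(b)]]=x_{3\alpha+2\beta}(\pm a^3bd),\qquad [x_{-\beta}(a),x_{3\alpha+2\beta}(b)]=x_{3\alpha+\beta}(\pm ab).$$
By softness this handles $3\alpha+2\beta$ and $3\alpha+\beta$. In both $B_2$ and $G_2$, the formula for $[x_\alpha(a),x_\beta(b)]$ now shows that
$$y=x_{\alpha+\beta}(\pm ab)\,x_{2\alpha+\beta}(\pm a^2b)\in H.$$
Since $x_{-\beta}$ commutes with $x_{2\alpha+\beta}$, we have $[x_{-\beta}(d),y]=[x_{-\beta}(d),x_{\alpha+\beta}(\pm ab)]$. This is a product of $x_{2\alpha+\beta}(\pm a^2b^2d)$ and root elements already known to lie in $H$. That handles $2\alpha+\beta$, and then $y$ handles $\alpha+\beta$.

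For normality, conjugate a generator $x_{\pm j}(a)$ by an element of $x_i(S)$ or $x_{-i}(S)$. If $j\ne i$, use the commutator formula in $\Phi_{ij}$. If $j=i$, choose a neighbour $k$ of $i$ and a base of $\Phi_{ik}$ avoiding $\pm\alpha_i$. By the first part, $x_{\pm i}(a)$ is a product of elements of groups $x_\gamma(\mathfrak d)$ with $\gamma\in\Phi_{ik}\setminus\{\pm\alpha_i\}$. The commutator formula applies to each factor. ∎

**Lemma 4.2.** *In the local setting, the group $M=\langle E(\mathfrak d),\,x_j(\mathfrak a):j\in I\rangle$ contains $U_J(\mathfrak a)$ whenever $|J|=2$.*

*Proof.* We may assume that $J$ is connected, with simple roots $\alpha,\beta$ and $\beta$ long. In type $G_2$, the double commutator above gives $x_{3\alpha+2\beta}(\mathfrak a)\subseteq M$, and we work modulo this central subgroup of $U_J(\mathfrak a)$.

The root groups of the roots $m\alpha+\beta$, $1\le m\le r$, then generate an additive group $\mathfrak a^{\oplus r}$, where $r\le 3$. Its intersection $\Lambda$ with $M$ contains $\mathfrak d^{\oplus r}$. After normalizing signs, it also contains the vectors $(a^mb)_m$ for $a,b\in\mathfrak a$.

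Let $\varepsilon=s^q$ with $q>0$. Taking sums with $a=\varepsilon,\varepsilon^2,\dots$ shows that $(\varepsilon^mf(\varepsilon^m)b)_m\in\Lambda$ for every $f\in{}^*C[X]$. Take $f=\prod_{1\le l<k}(X-\varepsilon^l)$. The first $k-1$ coordinates vanish. The $k$-th is $b$ times a power of $\varepsilon$ times a unit modulo $\mathfrak d$. Since $q$ can be arbitrarily small, descending induction on $k$ gives $\Lambda=\mathfrak a^{\oplus r}$. ∎

**Proposition 4.3.** *Let $O$ be a valuation ring and $u\in\mathcal U(O)$. Then $u[s^N]\in E(O[s])$ for some $N\ge1$.*

*Proof.* Work in the local setting. Let
$$M_i=\langle E(\mathfrak d),\,U_{ij}^i(\mathfrak a):j\ne i\rangle\le M.$$
This group is normalized by $x_{\pm i}({}^*C)$, and $M=M_i\,x_i(\mathfrak a)$.

We claim that $M\cap U^i(F)\subseteq M_i$. Write an element of the intersection as $e\,v\,x_i(r)$, with $e\in E(\mathfrak d)$ and $v\in M_i\cap U^i(F)$. Then $e\in x_i(-r)U^i(F)$. So $-r$ is an off-diagonal matrix coefficient of $e$ in the $i$-th fundamental module. Since $e$ acts as the identity modulo $\mathfrak d$, we get $r\in\mathfrak d$. This proves the claim.

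Let $H=\{u\in\mathcal U(O):\delta_\lambda u\in M\text{ for some }\lambda>0\}$. Since $\delta_\mu M\subseteq M$ for $\mu\ge0$, this is a subgroup. It contains every $x_j(O)$.

Let $u\in H\cap U^i(K)$, so that $\delta_\lambda u\in M_i$ for some $\lambda>0$. Choose $\nu\ge0$ with $\nu(\alpha_i)=0$ and with the other $\nu(\alpha_j)$ large. Then $\nu-\lambda$ is nonnegative on the roots of every $U^i_{ij}$, and so $\delta_\nu u\in M_i$. For $h=x_{-i}(\pm1)$ we get
$$\delta_\nu(huh^{-1})=h\,\delta_\nu(u)\,h^{-1}\in M_i .$$
Applying $\delta_{\operatorname{ht}}$ shows that $huh^{-1}\in H$. By Lemma 2.2, $H=\mathcal U(O)$.

Thus for $u\in\mathcal U(O)$ and large $n$ we have $u[s^n]\in M\subseteq E({}^*C)$. By transfer, $u[s^n]\in E(C)$. Now clear the denominators of the exponents of $s$. ∎

**Proof of Theorem A.** By (2.1) it suffices to show that $\mathcal U(R)\subseteq E(R)$. Let $u\in\mathcal U(R)$. The localizations of $R$ at maximal ideals are valuation rings. By Proposition 4.3 there are $N\ge1$ and nonzero $c_1,\dots,c_m$ generating the unit ideal such that $g(s)=u[s^N]$ lies in every $E(R[1/c_l][s])$.

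Fix $c=c_l$ and use (3.1) with $C=R[s,z]$. For a polynomial $p\in R[1/c][s]$ and infinite $\omega$, we have $p(s+c^\omega z)\equiv p(s)\pmod{\mathfrak d}$. As $E(\mathfrak d)$ is normal in $E(S)$,
$$g(s+c^\omega z)\,g(s)^{-1}\in E(\mathfrak d)\subseteq E({}^*C).$$
By transfer and specialization, there is $k_l\in\mathbb N$ such that
$$g(a+c_l^{k_l}b)\,g(a)^{-1}\in E(R)\qquad\text{for all }a,b\in R.$$
Write $1=\sum_l c_l^{k_l}b_l$, and pass from $0$ to $1$ one summand at a time. This gives $u=g(1)g(0)^{-1}\in E(R)$.

In statement 1 we have $T_V=T(R)\subseteq G_R$. For statement 2, an element of $T_V$ is the product of an element of $T(\mathbb Z)$ and an element with positive coordinates. The latter acts trivially on $V$. ∎

## 5. Two computations in type $A_3$

Let $\mathrm{St}_4(\mathfrak b)$ be generated by additive symbols $x_{pq}(a)$, for $1\le p\ne q\le4$ and $a\in\mathfrak b$, subject to the Steinberg relations
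$$[x_{pq}(a),x_{qr}(b)]=x_{pr}(ab)\quad(p\ne r),\qquad [x_{pq}(a),x_{rt}(b)]=1\quad(q\ne r,\ p\ne t).$$

**Lemma 5.1.** *Let $\mathfrak b$ be soft. Suppose $x_{12},x_{23},x_{13}$ and $x_{23},x_{34},x_{24}$ are homomorphisms from $\mathfrak b$ to a group, that each triple satisfies its Steinberg relations, and that $x_{12}$ commutes with $x_{34}$. Assume one of the following.*

1. *There are also elements $x_{32}(c)$, $c\in\mathfrak b$, satisfying the Steinberg relations with $x_{12},x_{13},x_{24},x_{34}$.*
2. *We are in the local setting and $\mathfrak b=\mathfrak a$. The groups $x_{13}(\mathfrak d)$ and $x_{24}(\mathfrak d)$ commute with $x_{13}(\mathfrak a)$, with $x_{24}(\mathfrak a)$, and with all $[x_{13}(a),x_{34}(b)]$ and $[x_{12}(a),x_{24}(b)]$.*

*Then the five maps extend to a homomorphism from the upper unitriangular group of degree four over $\mathfrak b$.*

*Proof.* Put $p(a,a')=x_{12}(a)x_{13}(-a')$ and $q(d,d')=x_{34}(d)x_{24}(d')$. These elements form abelian groups $X$ and $Y$. On both, $x_{23}(b)$ acts by $(a,a')\mapsto(a,a'+ab)$. In case 1, $x_{32}(c)$ acts on both by $(a,a')\mapsto(a+ca',a')$. Conjugating $[x_{12},x_{34}]=1$ gives
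$$[p(a,ab),q(d,db)]=1.\tag{5.1}$$

*Step 1: $z=[p(0,m),q(d,0)]$ centralizes $Y$.* We have $z=[p(a,m),q(d,0)]$ for every $a$. So by (5.1), $z$ commutes with $q(e,e\varepsilon)$ whenever $e,\varepsilon\in\mathfrak b$ and $m\in\varepsilon\mathfrak b$.

In case 1, $x_{32}(c)$ fixes $z$. Hence $z$ also commutes with $q(ce\varepsilon,0)$, and softness finishes the step.

In case 2, use both $\varepsilon$ and $\varepsilon^2$, where $\varepsilon$ is a small positive power of $s$. Then $z$ commutes with $q(0,e\varepsilon(1-\varepsilon))$ and with $q(0,\mathfrak d)$. Hence it commutes with $q(0,\mathfrak a)$, and so with $Y$.

*Step 2: the commutator on $X\times Y$ is biadditive.* By Step 1, every $X$-conjugate of $q(d,0)$ centralizes $Y$. So $q(d,0)$ is central in the group $Y'$ generated by the $X$-conjugates of $Y$. Conjugating by $x_{23}(b)$ shows that $q(d,db)$ is central in $Y'$ too. These elements together generate $Y$, so $Y'$ is abelian.

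Symmetrically, the $Y$-conjugates of $X$ generate an abelian group $X'$. Thus $[X,Y]\subseteq X'\cap Y'$ is central in $\langle X,Y\rangle$.

*Step 3.* Write $[X,Y]$ additively and set
$$f(a,d)=[p(a,0),q(0,d)],\quad g(a,d)=[p(0,a),q(d,0)],\quad h(a,d)=[p(0,a),q(0,d)].$$
Then (5.1) reads
$$f(a,db)+g(ab,d)+h(ab,db)=0.\tag{5.2}$$
We show that $h=0$ and that $f=-g$ is balanced.

In case 1, conjugate (5.1) by $x_{32}(c)$ and subtract (5.2). This gives $f(xc,y)=-g(x,yc)$ for $x=ab$ and $y=db$, hence for all $x,y\in\mathfrak b$. Therefore $g(xc,yc')=-f(xcc',y)=g(x,ycc')$. So $g$ is balanced and $f=-g$. Now (5.2) gives $h=0$.

In case 2, let $x=ab$ and $y=db'$. Add the instances $(x,b',d)$ and $(a,b,y)$ of (5.2), and subtract the instance $(a,bb',d)$. The result is
$$f(x,y)+g(x,y)+h(xb',y)+h(x,yb)-h(xb',yb)=0.\tag{5.3}$$
Let $\varepsilon$ be a positive power of $s$, and fix $x,y\in\varepsilon^2\mathfrak a$. The alternating sum of (5.3) over $b,b'\in\{\varepsilon,\varepsilon^2\}$ gives
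$$h\bigl(x\varepsilon(1-\varepsilon),\,y\varepsilon(1-\varepsilon)\bigr)=0.$$
As $h$ vanishes when either argument lies in $\mathfrak d$, it follows that $h=0$. Then (5.3) gives $f=-g$, and (5.2) shows that $f$ is balanced.

Set $x_{14}(ab)=f(a,b)=[x_{13}(a),x_{34}(b)]$. This is additive and centralizes $X$ and $Y$. It commutes with $x_{23}$ because $h=0$. ∎

**Corollary 5.2.** *For soft $\mathfrak b$, the group $\mathrm{St}_4(\mathfrak b)$ is presented by the generators and Steinberg relations on $\{1,2,3\}$ and on $\{2,3,4\}$, together with the relations that $x_{12},x_{21}$ commute with $x_{34},x_{43}$.*

*Proof.* The presentation has the symmetry $x_{pq}(a)\mapsto x_{qp}(-a)$. Lemma 5.1(1) supplies $x_{14}$, $x_{41}$ and all relations between roots of the same sign. We check the others, suppressing parameters.

The group $x_{43}$ commutes with $x_{13}=[x_{12},x_{23}]$, and $x_{12}$ commutes with $x_{42}=[x_{43},x_{32}]$. Conjugation by $x_{13}$ sends $[x_{43},x_{32}]$ to $[x_{43},x_{32}x_{12}]$, which is the same element. Thus $x_{1k}$ commutes with $x_{4l}$ for $k,l\in\{2,3\}$. By symmetry $x_{k1}$ commutes with $x_{l4}$.

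Conjugation by $x_{32}$ sends $x_{14}=[x_{12},x_{24}]$ to $[x_{12},x_{24}x_{34}]=x_{14}$. Finally let $\{k,l\}=\{2,3\}$, and conjugate $x_{14}(ab)=[x_{1l}(a),x_{l4}(b)]$ by $x_{k1}(c)$ or by $x_{4k}(c)$. Only one entry changes. Expanding gives $x_{14}(ab)x_{k4}(abc)$ and $x_{14}(ab)x_{1k}(-abc)$ respectively. The symmetry gives the remaining relations. ∎

The next lemma is a form of the root elimination argument of [V, LSV].

**Lemma 5.3.** *Let $\mathfrak d$ be a soft ideal of a domain $S$, and let $g\in\mathrm{SL}_2(S)$. For $k\in\{3,4\}$, a column $u$ and a row $v$ over $\mathfrak d$, put $X_k(u)=x_{1k}(u_1)x_{2k}(u_2)$ and $Y_k(v)=x_{k1}(v_1)x_{k2}(v_2)$. Then $\mathrm{St}_4(\mathfrak d)$ has an endomorphism that fixes $x_{34}$ and $x_{43}$, and sends $X_k(u)\mapsto X_k(gu)$ and $Y_k(v)\mapsto Y_k(vg^{-1})$.*

*Proof.* Let $y_{pq}$, for $\{p,q\}\ne\{1,2\}$, be the proposed images. Let $\{k,l\}=\{3,4\}$. The groups $\langle X_k,X_l,x_{kl}\rangle$, $\langle Y_k,Y_l,x_{kl}\rangle$ and $\langle Y_k,X_l,x_{kl}\rangle$ embed in $\mathrm{SL}_4(S)$ as unipotent groups normalized by $g$. Hence the $y_{pq}$ satisfy all Steinberg relations not involving $y_{12}$ or $y_{21}$.

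We use an identity. If $[x,z]=1$, and $[y,z]$ commutes with $[x,y]$ and with $z$, then $[x,[y,z]]=[[x,y],z]$. Put $f_k(a,b)=[y_{1k}(a),y_{k2}(b)]$. Applying the identity to $y_{1k}(a)$, $x_{kl}(c)$, $y_{l2}(b)$ gives
$$f_k(a,cb)=f_l(ac,b).$$
Using this twice shows that $f_k$ is balanced. So we may define $y_{12}(ab)=f_3(a,b)=f_4(a,b)$.

The element $f_k(a,b)$ lies in the subgroup generated by the $x_{pq}$ with $p,q\ne l$. That subgroup acts through its matrix image on the column group $\langle x_{pl}:p\ne l\rangle$ and on the row group $\langle x_{lp}:p\ne l\rangle$. Hence $y_{12}$ satisfies the required relations with all $y_{pl}$ and $y_{lp}$, for $l=3,4$. In particular it commutes with $y_{13}$, which makes it additive. Treat $y_{21}$ in the same way. ∎

## 6. Steinberg groups of soft ideals

From now on $A$ is as in Theorem B. Every subdiagram with three vertices is of finite type, and every edge lies in a subdiagram of type $A_3$.

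For a commutative ring $\mathfrak b$, not necessarily unital, define $\mathrm{St}(\mathfrak b)$ as follows. Its generators are additive symbols $x_\alpha(b)$, with $\alpha\in\Phi_J$ and $|J|\le2$. Its relations are Chevalley's relations for non-opposite pairs in each such $\Phi_J$.

If $\mathfrak b$ is soft, Corollary 5.2 shows that the relations of every rank three subsystem $\Phi_J$ hold as well. So for $|J|\le3$ we may regard $U_J(\mathfrak b)$ as a subgroup of $\mathrm{St}(\mathfrak b)$. The same holds for its negative counterpart, which we mark with a minus sign.

**Proposition 6.1.** *In the setting (3.1), each $G_i(S)$ acts on $D=\mathrm{St}(\mathfrak d)$ so that $D\to G(F)$ is equivariant and the following hold.*

1. *If $i\in J$ and $|J|\le3$, then $G_i(S)$ preserves $U_J^{i,\pm}(\mathfrak d)$.*
2. *For $i\ne j$, the actions combine to an action of $\langle G_i(S),G_j(S)\rangle\le G(F)$. In particular $\mathrm{St}(S)$ acts on $D$.*
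3. *For non-opposite $\alpha,\beta\in\Phi_J$ with $|J|\le2$, the element $x_\alpha(r)$ acts on $x_\beta(a)$ by Chevalley's formula.*

*Proof.* Fix $i$ and $g\in G_i(S)$. The groups $U_{ij}^{i,\pm}(\mathfrak d)$, $j\ne i$, generate $D$. Let $g$ act on each of them as it does in $G(F)$. We show that this extends to an endomorphism of $D$.

For each $J\ni i$ of type $A_3$, Lemma 5.3 (after relabelling indices) extends the prescription to all root groups of $\Phi_J$, respecting their relations. The image of $x_{\pm i}(a)$ is computed as a commutator from any one neighbour $j\in J$ of $i$. It is independent of $j$ and $J$, because any two neighbours form an $A_3$ with $i$.

It remains to check the relations of each pair $\{k,l\}$. If $\{i,k,l\}$ lies in an $A_3$, this has been done. Otherwise there are two possibilities.

* The vertices $k,l$ are adjacent. Then neither is equal or adjacent to $i$, and $x_{\pm k},x_{\pm l}$ are fixed.
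* They are not adjacent. Then, after possibly swapping them, $x_{\pm l}$ is fixed. The image of $x_{\pm k}$ lies in the subgroup generated by the $x_{\pm j}$ with $j$ neither equal nor adjacent to $l$.

In both cases the relations are preserved. We obtain an action of $G_i(S)$. Statement 1 follows because $U_J^{i,\pm}(\mathfrak d)$ is generated by the $U_{ij}^{i,\pm}(\mathfrak d)$ with $j\in J\setminus\{i\}$.

For statement 2, let $J=\{i,j\}$ and $m\notin J$. By statement 1 and equivariance, both groups preserve $U_{J\cup m}^{J,\pm}(\mathfrak d)$ and act there as in $G(F)$. So it suffices to see that these subgroups generate $D$. They contain $x_{\pm m}(\mathfrak d)$. For $k\in J$, choose $m$ connected to $k$ within $J\cup m$. Then $x_{\pm k}(\mathfrak d)$ consists of commutators between the positive and the negative subgroup.

For statement 3, only connected $J$ needs comment. Embed it in an $A_3$, with indices $\{1,2,3\}$ for $J$, and write $x_{pq}(ab)=[x_{p4}(a),x_{4q}(b)]$. A non-opposite root element changes at most one entry, and expanding gives Chevalley's formula. ∎

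Checking on the generating subgroups $U_{ij}^{i,\pm}(\mathfrak d)$ gives three further properties.

* The action is compatible with scalings by $\operatorname{Hom}(Q,S^\times)$.
* For $a\in\mathfrak d$, the element $x_i(a)$ acts by conjugation in $D$.
* If a ring $S'$ contains $\mathfrak d$ as an ideal and maps to $S$, identically on $\mathfrak d$, then $D\to\mathrm{St}(S')$ is $\mathrm{St}(S')$-equivariant.

**Proposition 6.2.** *Let $R$ be a domain and $g\in\mathrm{St}(R[s])$. If $g$ is trivial in $\mathrm{St}(R_{\mathfrak m}[s])$ for every maximal ideal $\mathfrak m$, then $g(1)=g(0)$.*

*Proof.* The element $g$ is trivial over $R[1/c][s]$ for $c$ in a finite set of nonzero elements generating the unit ideal. Fix such a $c$ and use (3.1) with $C=R[s,z]$. Form the split ring extension $C\ltimes\mathfrak d$, with $c^\omega z$ regarded as an element of the second summand, and put
$$h=g(s+c^\omega z)\,g(s)^{-1}\in\mathrm{St}(C\ltimes\mathfrak d).$$
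This element maps to $1$ in $\mathrm{St}(C)$. The kernel of that map is the normal closure of the image of $D$, and this image is already normal. So $h$ is the image of some $d\in D$.

By Proposition 6.1(3), the rule $x_\alpha(r+a)\mapsto x_\alpha(a)x_\alpha(r)$ defines a homomorphism
$$\mathrm{St}(C[1/c]\ltimes\mathfrak d)\longrightarrow D\rtimes\mathrm{St}(C[1/c]).$$
It sends the image of $h$ to $d$. That image is trivial, so $d=1$ and $h=1$.

Map to $\mathrm{St}({}^*C)$ and transfer. We obtain $k\in\mathbb N$ with $g(a+c^kb)=g(a)$ for all $a,b\in R$. Conclude as in the proof of Theorem A. ∎

## 7. Contracting relations over a valuation ring

A *positive word* over $R$ is a word in the $x_j(a)$, with $j\in I$ and $a\in R$.

**Proposition 7.1.** *Let $O$ be a valuation ring of $K$, and let $w$ be a positive word over $O$ that is trivial in $G(K)$. Then $w[s^N]=1$ in $\mathrm{St}(O[s])$ for some $N\ge1$.*

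*Proof.* Work in the local setting, with $D=\mathrm{St}(\mathfrak d)$. We write $x^D_\alpha$ for the root elements of $D$.

**Step 1: abstract versions of $M$ and $M_i$.** For $\mathfrak b=O$ or $\mathfrak a$, put
$$\widehat U(\mathfrak b)=\operatorname*{colim}_{|J|\le3}U_J(\mathfrak b),\qquad N_i(\mathfrak b)=\operatorname*{colim}_{i\in J,\ |J|\le3}U_J^i(\mathfrak b).$$
The colimit of the $U_J(\mathfrak b)$ over $i\in J$, $|J|\le3$ is $N_i(\mathfrak b)\rtimes U_i(\mathfrak b)$. So there are surjections
$$\operatorname*{colim}_{|J|\le2}U_J(\mathfrak b)\ \twoheadrightarrow\ N_i(\mathfrak b)\rtimes U_i(\mathfrak b)\ \twoheadrightarrow\ \widehat U(\mathfrak b).\tag{7.1}$$
All three groups map to $\mathrm{St}({}^*C)$, and hence act on $D$.

Let $\widehat M$ be the quotient of $D\rtimes\widehat U(\mathfrak a)$ that identifies the two copies of each $x_j(\mathfrak d)$. It maps to $\mathrm{St}({}^*C)$. Let $\widehat M_i$ be the quotient of $D\rtimes N_i(\mathfrak a)$ that identifies the two copies of each $U_{ij}^i(\mathfrak d)$. By Proposition 6.1, $G_i({}^*C)$ acts on $\widehat M_i$.

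*We claim that $\widehat M_i\to\widehat M$ is injective.* Suppose we had used the first group of (7.1) to define $\widehat M$. For $J$ of type $A_3$, the groups $x_j(\mathfrak a)$, $j\in J$, act on $U_J(\mathfrak d)\le D$ as they do in $G(F)$. So Lemma 5.1(2) applies, and the relations of $U_J(\mathfrak a)$ already hold. For disconnected $J$ they are automatic.

Thus all three groups in (7.1) define the same $\widehat M$. In particular, $\widehat M$ is the quotient of $\widehat M_i\rtimes U_i(\mathfrak a)$ by the normal closure of the elements
$$z(a)=x_i^D(a)^{-1}x_i(a),\qquad a\in\mathfrak d.$$
These elements commute with $D$ and with $U_i(\mathfrak a)$. For $v\in U_{ij}^i(\mathfrak a)$, the commutators $[v,x_i^D(a)]$ and $[v,x_i(a)]$ are the two copies of one element of $U_{ij}^i(\mathfrak d)$. So $z(a)$ commutes with $v$ too. The $z(a)$ therefore form a central subgroup. It projects injectively to $U_i(\mathfrak a)$, so it meets $\widehat M_i$ trivially. This proves the claim.

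**Step 2: a group with rank one actions.** For $\lambda>0$, the rule $x_\alpha(a)\mapsto x_\alpha(s^{\lambda(\alpha)}a)$ defines a homomorphism $\sigma_\lambda:\widehat U(O)\to\widehat M$. For $\mu\ge0$, the scaling $\delta_\mu$ is an endomorphism of $\widehat M$ with $\delta_\mu\sigma_\lambda=\sigma_{\lambda+\mu}$. So the kernels form a directed family. Define
$$\widetilde U=\widehat U(O)\Big/\bigcup_{\lambda>0}\ker\sigma_\lambda .$$
Since $\widehat M$ maps to $G(F)$, the map $\widehat U(O)\to U(K)$ factors through $\widetilde U$. Let $Z$ be the kernel of $\widetilde U\to U(K)$.

It suffices to prove that $Z=1$. For then $w[s^n]$ is trivial in $\widehat M$ for large $n$, hence in $\mathrm{St}({}^*C)$. Transfer and clearing the denominators of exponents finish the proof.

For $|J|\le3$, let $\widetilde U^J$ be the preimage of $U^J(K)$. Then $\widetilde U=\widetilde U^J\rtimes U_J(O)$. Moreover,
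$$\widetilde U^J=\langle U^J_{J\cup m}(O):m\notin J\rangle\qquad\text{if }|J|\le2.\tag{7.2}$$
Indeed, the right side is normalized by $U_J(O)$, and together with $U_J(O)$ it generates $\widetilde U$.

The torus $T(O)$ acts on $\widetilde U$ by scalings. *We claim that the action of $G_i(O)$ on $N_i(O)$ descends to $\widetilde U^i$.*

Let $m\in N_i(O)$ satisfy $\sigma_\lambda(m)=1$ in $\widehat M$. By Step 1 this equality holds in $\widehat M_i$. Choose $\nu$ with $\nu(\alpha_i)=0$ and with the other $\nu(\alpha_j)$ large. Then $\nu-\lambda$ is nonnegative on the roots of each $U_J^i$ with $|J|\le 3$, so $\delta_{\nu-\lambda}$ is an endomorphism of $\widehat M_i$. Hence $m$ lies in the kernel of
$$\sigma_\nu=\delta_{\nu-\lambda}\sigma_\lambda:N_i(O)\to\widehat M_i .$$
This map is $G_i(O)$-equivariant because $\nu(\alpha_i)=0$. So $\sigma_\nu(g\cdot m)=1$ for all $g\in G_i(O)$. Applying $\delta_{\operatorname{ht}}$ shows that $g\cdot m$ is trivial in $\widetilde U$. This proves the claim.

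**Step 3: extensions of the parabolic subgroups.** For $|J|\le3$ put $L_J=T(O)G_J(O)$. The groups $T(O)$ and $G_j(O)$, $j\in J$, act on $\widetilde U^J$. These actions combine to an action of $L_J$:

* If $|J|\le2$, this follows from (7.2). Each generating subgroup is preserved, and the action on it is that in $G(K)$.
* If $|J|=3$, it follows from the previous case. By the Marquis–Mühlherr theorem for $A_J$, the group $G_J(O)$ is the amalgam of its subgroups of rank at most two. Also $L_J=G_J(O)\rtimes T_{I\setminus J}(O)$.

Put $\widetilde P_J=\widetilde U^J\rtimes L_J$. For $J\subseteq J'$ we have
$$\widetilde P_J=\widetilde U^{J'}\rtimes\bigl(U_{J'}^J(O)L_J\bigr)\le\widetilde P_{J'}.$$

By Lemma 2.2, the image of $\widetilde U$ is $\mathcal U(O)$. Now apply Lemma 2.1 and (2.1), with $V$ the sum of the fundamental modules. They show that the image of $\widetilde P_J$ is $P_J:=G_O\cap P_J^+(K)$. We thus have compatible exact sequences with a common kernel:
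$$1\to Z\to\widetilde P_J\to P_J\to1\qquad(|J|\le3).$$

**Step 4: gluing.** Let $\Delta$ be the order complex of the poset of residues of rank at most three in the building $G(K)/B^+(K)$.

We have $\pi_2(\Delta)=0$. Indeed, the order complex of all spherical residues is contractible, by Davis's theorem [AB, Ch. 12]. It is obtained from $\Delta$ by successively coning off spherical buildings of rank at least four. These are 2-connected, by the Solomon–Tits theorem [AB, Ch. 4].

Consider the map between homotopy colimits of classifying spaces
$$\widetilde{\mathcal Y}=\operatorname*{hocolim}_{|J|\le3}\mathrm B\widetilde P_J\ \longrightarrow\ \mathcal Y=\operatorname*{hocolim}_{|J|\le3}\mathrm BP_J .$$
By Lemma 2.1, $G_O$ is chamber transitive. So $\mathcal Y$ is the Borel construction of its action on $\Delta$, and $\pi_2(\mathcal Y)=0$.

We use Puppe's theorem [P]: if all transition squares of a map of diagrams are homotopy cartesian, then the induced map of homotopy colimits has the same homotopy fibres. Here the fibre is $\mathrm BZ$. The homotopy exact sequence therefore shows that $Z\to\pi_1(\widetilde{\mathcal Y})$ is injective.

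The indexing poset has a least element, so the homomorphisms $\widetilde P_J\to\pi_1(\widetilde{\mathcal Y})$ are compatible. Restricting them to the $G_J(O)\le L_J$ with $|J|\le2$ gives a homomorphism $\mathrm{CT}(O)\to\pi_1(\widetilde{\mathcal Y})$. On positive words it agrees with the map from $\widetilde U$.

A positive word representing an element of $Z$ is trivial in $G(K)$. By the Marquis–Mühlherr theorem it is trivial in $\mathrm{CT}(O)$, and hence in $\pi_1(\widetilde{\mathcal Y})$. So $Z=1$. ∎

## 8. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Let $w$ be a positive word over $R$ that is trivial in $G(K)$. By Proposition 7.1, for each maximal ideal $\mathfrak m$ some $w[s^N]$ is trivial over $R[1/c][s]$, for some $c\notin\mathfrak m$. Finitely many such $c$ generate the unit ideal, so a common multiple of the exponents works for all $\mathfrak m$. Proposition 6.2 gives $w=1$ in $\mathrm{St}(R)$, and hence in $\mathrm{CT}(R)$.

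Thus the subgroup $U'=\langle x_j(R):j\in I\rangle$ of $\mathrm{CT}(R)$ embeds in $G(K)$. The diagonal subgroups of the $G_j(R)$ commute and generate a copy $T'$ of $T(R)$. So $B'=T'U'$ embeds in $G(K)$ too.

For $|J|\le2$, let $U'^J\le U'$ be the preimage of $U^J(K)$. Then $U'=U'^J\rtimes U_J(R)$. As in (7.2), $U'^i$ is generated by the groups $U^i_{ij}(R)$, so $G_i(R)$ normalizes it. For $i\in J$, the group $G_i(R)$ then normalizes $U'^J$ as well. Since the $G_i(R)$ generate $G_J(R)$, it follows that
$$P'_J:=\langle B',G_i(R):i\in J\rangle=G_J(R)\,B'.$$

The map $P'_J/B'\to P_J^+(K)/B^+(K)$ is surjective by Lemma 2.1. It is injective because $G_J(R)\cap B^+(K)=T_J(R)U_J(R)\subseteq B'$.

Consider the connected chamber system $\mathrm{CT}(R)/B'$, whose panels are the cosets of the $P_i'$. We have shown that its map to the building $G(K)/B^+(K)$ is bijective on each residue of rank at most two. By Tits' theorem that buildings are simply 2-connected [R, Theorem 4.3], this map is an isomorphism. So the kernel of $\mathrm{CT}(R)\to G(K)$ lies in $B'$, and is trivial. The image is $G_R$. ∎

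**Proof of Corollary C.** The group $\mathrm{SL}_3(\mathbb Z)$ is presented by the Steinberg relations together with $(x_{12}(1)x_{21}(-1)x_{12}(1))^4=1$ [Mi, §10]. For each edge of the diagram, these relations hold in $\mathfrak G(\mathbb Z)$. Rank one subgroups at non-adjacent vertices commute there. We obtain a homomorphism $\mathrm{CT}(\mathbb Z)\to\mathfrak G(\mathbb Z)$, which is onto because the $x_{\pm i}(1)$ generate $\mathfrak G(\mathbb Z)$.

Its composite with $\mathfrak G(\mathbb Z)\to G(\mathbb Q)$ is injective by Theorem B. Hence, for $V$ the sum of the fundamental modules, Theorem A gives
$$\mathrm{CT}(\mathbb Z)\cong\mathfrak G(\mathbb Z)\cong E(\mathbb Z)=\Gamma_V(\mathbb Z).$$
The first group is a finite colimit of finitely presented groups, so it is finitely presented. ∎

In particular, the finite presentation of Allcock and Carbone [AC, Corollary 2] is a presentation of the arithmetic subgroup $E_{10}(\mathbb Z)\le E_{10}(\mathbb Q)$.

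## References

[A] D. Allcock, *Steinberg groups as amalgams*, Algebra Number Theory 10 (2016), 1791–1843.

[AB] P. Abramenko, K. S. Brown, *Buildings: Theory and Applications*, Springer, 2008.

[AC] D. Allcock, L. Carbone, *Presentation of hyperbolic Kac–Moody groups over rings*, J. Algebra 445 (2016); arXiv:1409.5918.

[ACLM] A. Ali, L. Carbone, D. Liu, S. H. Murray, *Strong integrality of inversion subgroups of Kac–Moody groups*, arXiv:2210.01644.

[AM] P. Abramenko, B. Mühlherr, *Présentations de certaines BN-paires jumelées comme sommes amalgamées*, C. R. Acad. Sci. Paris 325 (1997).

[C] R. Corveleyn, *Presentation of Borel subgroups of Kac–Moody groups over local rings*, arXiv:2610.05224.

[CLM] L. Carbone, D. Liu, S. H. Murray, *Infinite dimensional Chevalley groups and Kac–Moody groups over ℤ*, arXiv:1803.11204.

[DGH] T. De Medts, R. Gramlich, M. Horn, *Iwasawa decompositions of split Kac–Moody groups*, J. Lie Theory 19 (2009).

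[LSV] A. Lavrenov, S. Sinchuk, E. Voronetsky, *Centrality of K₂ for Chevalley groups: the pro-group approach*, Israel J. Math. (2024).

[M1] T. Marquis, *An Introduction to Kac–Moody Groups over Fields*, EMS, 2018.

[M2] T. Marquis, *Minicourse on Kac–Moody groups*, arXiv:2309.02508.

[Mi] J. Milnor, *Introduction to Algebraic K-Theory*, Princeton, 1971.

[MM] T. Marquis, B. Mühlherr, *Presentation and uniqueness of Kac–Moody groups over local rings*, arXiv:2510.11272.

[P] V. Puppe, *A remark on "homotopy fibrations"*, Manuscripta Math. 12 (1974).

[Q] D. Quillen, *Projective modules over polynomial rings*, Invent. Math. 36 (1976).

[R] M. Ronan, *Lectures on Buildings*, Academic Press, 1989.

[St] R. Steinberg, *Lectures on Chevalley Groups*, Yale, 1968.

[Su] A. A. Suslin, *On the structure of the special linear group over polynomial rings*, Math. USSR Izv. 11 (1977).

[T] J. Tits, *Uniqueness and presentation of Kac–Moody groups over fields*, J. Algebra 105 (1987).

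[Tu] M. S. Tulenbaev, *The Steinberg group of a polynomial ring*, Math. USSR Sb. 45 (1983).

[V] E. Voronetsky, *Centrality of K₂-functor revisited*, J. Pure Appl. Algebra 225 (2021).
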